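\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Grothendieck symmetric spaces and the dominating number]{The Grothendieck property of symmetric spaces and the dominating number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, we define a fully symmetric function space with the Fatou property, lying between $L_p$ and weak $L_p$, which is Grothendieck if and only if the dominating number $\dd$ exceeds $\aleph_1$. The same equivalence holds for the associated operator ideal and for the associated spaces over non-atomic von Neumann algebras. It also holds for the $\ell_\infty$-sum of a fixed sequence of finite-dimensional spaces, and for $\ell_\infty(R)$ and the ultrapowers of a fixed separable reflexive space $R$. Thus the Grothendieck property of each of these spaces is independent of ZFC, and the same is true of Pe{\l}czy\'nski's property (V).
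\end{abstract}

\maketitle

\section{Introduction}

A Banach space $Y$ is \emph{Grothendieck} if weak$^*$ null sequences in $Y^*$ are weakly null. It has \emph{property (V)} if every unconditionally converging operator on $Y$ is weakly compact. Reflexive spaces and $\ell_\infty$ are Grothendieck \cite{G53}, and so are all von Neumann algebras \cite{P94}. The first problem on Diestel's list \cite{D73}, which is also the first problem of the survey \cite{GK}, is the following.
\begin{quote}
Does there exist an internal characterisation of Grothendieck spaces?
\end{quote}
There has been steady progress for two concrete classes of spaces.

The first class consists of the symmetric spaces. Lotz \cite{L10} showed that the weak $L_p$-space $L_{p,\infty}$, $1<p<\infty$, is Grothendieck. De Pagter and Sukochev \cite{PS20} showed that a Marcinkiewicz space $M_\Phi(0,\infty)$ is Grothendieck exactly when $\liminf\Phi(2t)/\Phi(t)>1$ both at $0$ and at $\infty$. Gao, Huang and Xu \cite{GHX} extended this criterion to non-atomic semifinite von Neumann algebras, and proved that all noncommutative weak $L_p$-spaces are Grothendieck.

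The second class consists of the $\ell_\infty$-sums. The $\ell_\infty$-sum of the spaces $\ell_1^n$ is not Grothendieck \cite{J72}. Positive results for lattices were obtained by Leung \cite{Le88} and by Kucher \cite{K99}, who proved that $\ell_\infty(Y)$ is Grothendieck for every $B$-convex Banach lattice $Y$. Kucher's conjecture that this holds for all super-reflexive spaces was recently confirmed in \cite{LLWZ} and \cite{GHX}.

These results suggest looking for a condition on the norm which describes all Grothendieck symmetric spaces, and for a condition on the finite-dimensional subspaces of a reflexive space $Y$ which decides whether $\ell_\infty(Y)$ is Grothendieck. We show that no such description can be proved in ZFC. In both classes there is an explicitly defined space for which the question is undecidable.

The \emph{dominating number} $\dd$ is the least cardinality of a family of functions $\N\to\N$ such that every function $\N\to\N$ is eventually majorized by a member of the family. One has $\aleph_1\le\dd\le2^{\aleph_0}$. The continuum hypothesis (CH) gives $\dd=\aleph_1$, while Martin's axiom with the negation of CH gives $\dd>\aleph_1$; see \cite{Bl}.

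\begin{theorem}\label{thm:sym}
Let $1<p<\infty$. The space $E$ defined in \eqref{defE} below is a fully symmetric function space on $(0,\infty)$ with the Fatou property, and $L_p\subseteq E\subseteq L_{p,\infty}$. Let $\cM$ be a nonzero von Neumann algebra with a faithful normal semifinite trace $\tau$.
\begin{enumerate}[label=(\Alph*)]
\item If $\dd>\aleph_1$, then $E(\cM,\tau)$ is Grothendieck and has property (V).
\item Suppose that $\cM$ is non-atomic, or that it contains infinitely many mutually orthogonal nonzero projections of the same finite trace. If $\dd=\aleph_1$, then $E(\cM,\tau)$ has a quotient isomorphic to $c_0$, is not Grothendieck, and fails property (V).
\end{enumerate}
\end{theorem}

In particular, each of the following spaces is Grothendieck if and only if $\dd>\aleph_1$: the function spaces $E(0,\infty)$ and $E(0,1)$, the corresponding symmetric sequence space, and the corresponding ideal of compact operators on $\ell_2$.

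\begin{theorem}\label{thm:sums}
The space $X$ defined in \eqref{defX} below is a $2$-convex sequence lattice, and it is the dual of a space with a $1$-unconditional basis. Let $X_n$ be the span of its first $n$ unit vectors, let $R$ be the separable reflexive space $\bigoplus_n^{\ell_2}X_n$, and let $Y$ be any of the spaces
\[
X,\qquad \bigoplus_{n}^{\ell_\infty}X_n,\qquad \ell_\infty(R),\qquad R_{\cW},
\]
where $R_\cW$ is the ultrapower of $R$ along a free ultrafilter $\cW$ on $\N$.
\begin{enumerate}[label=(\Alph*)]
\item If $\dd>\aleph_1$, then $Y$ is Grothendieck and has property (V).
\item If $\dd=\aleph_1$, then $Y$ has a quotient isomorphic to $c_0$, is not Grothendieck, and fails property (V).
\end{enumerate}
\end{theorem}

Diestel's question is informal, but these theorems give a negative answer to a precise version of it, already for the two classes above. A separable Banach space is coded by countably many numbers, namely the norms of the rational combinations of a dense sequence. A fully symmetric function space with the Fatou property is coded by the norms of the rational step functions. A formula of second-order arithmetic may quantify over integers and reals. Hence it may quantify over vectors of such a space, sequences of vectors, separable subspaces, and operators between separable spaces. Growth conditions on the norm and the usual local conditions are of this form.

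\begin{corollary}\label{cor:nocriterion}
Assume that ZFC is consistent. None of the following properties is, provably in ZFC, equivalent to a formula of second-order arithmetic in the code of the space:
\begin{enumerate}[label=(\alph*)]
\item the fully symmetric function space $F$ with the Fatou property is Grothendieck;
\item the separable Banach space $Y$ has a Grothendieck dual;
\item the separable reflexive space $Y$ is such that $\ell_\infty(Y)$ is Grothendieck.
\end{enumerate}
\end{corollary}

Set theory has entered the study of Grothendieck spaces before. The existence of a non-reflexive Grothendieck space with no quotient isomorphic to $\ell_\infty$ is independent of ZFC \cite{T80,HLO}, and so is the existence of one with density less than the continuum \cite{Br06,HLO}. The examples there are obtained by transfinite induction or taken from the ground model of a forcing extension. In contrast, the definitions of $X$ and $E$ involve no ultrafilters and no transfinite choices. The closest results in spirit are those of \cite{AMR,AMPS}, where the existence of $L$-orthogonal elements in a bidual is tied to special ultrafilters and measures on $\N$. We know of no earlier separable space for which the Grothendieck property of the dual is undecidable.

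The proof starts from a compact family of integer-valued functions on a countable set (Section~\ref{s3}). If $\dd>\aleph_1$, then every finitely additive probability vanishing on finite sets lets mass escape to infinity along one of these functions. If $\dd=\aleph_1$, then there is an ultrafilter for which no mass escapes, even after averaging over the family. In Section~\ref{s4}, we close a set of sequences under a gluing operation governed by this family and obtain the unit ball of $X$. In the first case, the gluing forces positive weak$^*$ null sequences in $X^*$ to be norm null. In the second case, the ultrafilter produces a lattice homomorphism of $X$ onto $c_0$. (For earlier examples of lattices with unexpected $c_0$ quotients, see \cite{FGJ}.)

In Section~\ref{s5}, we pass from $X$ to $E$ by placing the coordinates of $X$ at widely separated scales. This device is familiar from Davis' embedding of unconditional bases into symmetric ones \cite[Section~3.b]{LT}. Following the strategy of \cite{GHX}, we then represent $E(\cM,\tau)$ as a quotient of a direct sum.

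\section{Preliminaries}

\subsection{Basic facts and notation}
Set $\N:=\{0,1,2,\ldots\}$, and let $\overline\N:=\N\cup\{\infty\}$ be its one-point compactification. Scalars are complex unless stated otherwise, and $B_Y$ is the closed unit ball of $Y$. Inequalities between functions are pointwise, and sets of functions on a countable set carry the product topology.

A \emph{sequence lattice} on a countable set $\Omega$ is a Banach space $F\subseteq\C^\Omega$ such that $u\in F$ and $|v|\le|u|$ imply $v\in F$ and $\norm v_F\le\norm u_F$. Let $B\subseteq\C^\Omega$ be compact, absolutely convex and solid, and suppose that it contains the unit vectors. By the bipolar theorem, $B$ is the dual unit ball of the completion of $c_{00}(\Omega)$ in the norm $f\mapsto\sup_{y\in B}\sum_\omega|f(\omega)y(\omega)|$. Thus $B$ is the unit ball of a sequence lattice whose predual has a $1$-unconditional basis.

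For a sequence lattice $F$ on $\Omega$ and Banach spaces $W_\omega$, $\omega\in\Omega$, we write $\bigoplus^F_{\omega}W_\omega$ for the Banach space of all families $z=(z_\omega)$ with $z_\omega\in W_\omega$ and
\[
|z|:=(\norm{z_\omega}_{W_\omega})_{\omega\in\Omega}\in F.
\]
Its norm is the norm of $|z|$ in $F$.

Let $\Xi$ be a compact metrizable space, and let $\psi:\Xi\to[0,1]^\Omega$ be continuous. The coordinatewise integrals of $\psi$ against Borel probabilities form a compact convex set containing $\psi(\Xi)$. Hence,
\begin{equation}\label{bary}
z\in\overline{\operatorname{conv}}\,\psi(\Xi)\quad\Longrightarrow\quad z=\int_\Xi\psi\,d\lambda\ \text{ for some Borel probability $\lambda$ on $\Xi$}.
\end{equation}

\subsection{Symmetric function and operator spaces}
We refer to \cite{DPS} for this material. Let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators, and let $e^{|x|}$ be the spectral measure of $|x|$. The singular value function of $x\in S(\cM,\tau)$ is
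\[
\mu(t;x):=\inf\{s\ge0:\tau(e^{|x|}(s,\infty))\le t\},\qquad t>0.
\]
For a function, this is the decreasing rearrangement of its modulus. For each $t>0$, the expression $\int_0^t\mu(s;x)\,ds$ is an equivalent complete norm on $(L_1+L_\infty)(\cM,\tau)$. For every projection $e$ of finite trace,
\begin{equation}\label{trace}
|\tau(xe)|\le\int_0^{\tau(e)}\mu(s;x)\,ds.
\end{equation}

A Banach function space $E$ on $(0,\infty)$ is \emph{fully symmetric} if $g\in E$ and $\norm g_E\le\norm f_E$ whenever $f\in E$ and $\int_0^t\mu(g)\le\int_0^t\mu(f)$ for all $t>0$. It has the \emph{Fatou property} if $B_E$ contains the supremum of each increasing sequence of its positive elements. The associated operator space is the Banach space
\[
E(\cM,\tau):=\{x\in S(\cM,\tau):\mu(x)\in E\},\qquad\norm x_{E(\cM,\tau)}:=\norm{\mu(x)}_E.
\]
The spaces $L_r(\cM,\tau)$, $1<r<\infty$, are uniformly convex, and we denote their norms by $\norm\cdot_r$.

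\subsection{Stability properties and weak compactness}
We use the following known results.

\begin{prop}\label{stab}\
\begin{enumerate}[label=(\arabic*)]
\item The Grothendieck property and property (V) pass to quotients and to finite direct sums \cite{GK}.
\item A space $Y$ is Grothendieck if and only if every operator $Y\to c_0$ is weakly compact. In that case, every operator from $Y$ into a weakly compactly generated space is weakly compact \cite[Theorem~3.1.1]{GK}.
\item A dual space with property (V) is Grothendieck \cite[Proposition~3.2.5]{GK}.
\item A sequence lattice $F$ is Grothendieck if every positive weak$^*$ null sequence in $F^*$ is weakly null \cite{Ku80}; see also \cite[Section~5.3]{M91} and \cite[Theorem~6.5]{GHX}.
\item The $\ell_\infty$-sum of countably many closed subspaces of a uniformly convex Banach space is Grothendieck and has property (V).
\end{enumerate}
\end{prop}

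In (5), the $\ell_2$-sum $W$ of the subspaces is uniformly convex \cite{Day}, and their $\ell_\infty$-sum is complemented in $\ell_\infty(W)$. The space $\ell_\infty(W)$ has both properties by \cite[Theorem~1.1]{LLWZ}. For the Grothendieck property, see also \cite[Corollary~3.6]{GHX}.

\begin{prop}\label{wc}
A bounded subset $A$ of a Banach space $V$ is relatively weakly compact if either of the following conditions holds:
\begin{enumerate}[label=(\arabic*)]
\item for every $\delta>0$, there is a weakly compact set $C$ with $A\subseteq C+\delta B_V$ \cite[Theorem~3.44]{AB};
\item for every sequence $(v_n)$ in $A$, there is a weakly convergent sequence $(v'_m)$ with $v'_m\in\operatorname{conv}\{v_n:n\ge m\}$ \cite{DRS}.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite{GJ}; see \cite[Section~3.4]{M91}}]\label{factor}
Suppose that an operator from a real Banach lattice into a Banach space maps order bounded disjoint positive sequences to norm null sequences. Then it factors through a Banach lattice with order continuous norm.
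\end{prop}

\section{A compact family of functions and the dominating number}\label{s3}

\subsection{Construction of the family}
Set $\cB:=\N^\N$ and $\overline\cB:=\overline\N^{\,\N}$. The space $\overline\cB$ is compact and metrizable, and $\cB$ is a Borel subset of it. For an integer $t\ge1$ and $x\in\overline\cB$, define
\[
D_t:=\{0,\ldots,t\}^{\{0,\ldots,t-1\}},\qquad x^t:=(\min\{x(i),t\})_{i<t}\in D_t.
\]
The maps $x\mapsto x^t$ are continuous and order preserving. They separate points, and $x^{t+1}$ determines $x^t$.

Let $\Gamma_t$ be the finite set of all tuples $s=(G_0,\ldots,G_{t-1})$ of maps $D_t\to D_t$ such that
\begin{equation}\label{major}
G_0(u)\ge u,\qquad u\in D_t.
\end{equation}
Let $\Gamma$ be the disjoint union of the sets $\Gamma_t$, and write $|s|=t$ for $s\in\Gamma_t$.

An element of $\Gamma$ is a finite approximation to a dominating family indexed by $\omega_1$. One should think of $G_0(u)$ as a member of the family above $u$, and of the $G_j(u)$ as a list of its predecessors. Of any two members, one should then occur in the list of the other. This way of recognizing $\aleph_1$ goes back to Sierpi\'nski.

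For $s=(G_0,\ldots,G_{t-1})\in\Gamma_t$, $x,y\in\overline\cB$ and $k\in\overline\N$, define
\begin{align*}
l_x(s)&:=\min\bigl(\{t\}\cup\{i<t:x(i)\ge t\}\bigr),\\
a_{x,k}(s)&:=\begin{cases}\max_{i,j\le k}G_j(x^t)(i),&k<t,\\0,&k\ge t,\end{cases}\\
b_{x,y}(s)&:=\min\bigl(\{t\}\cup\{j<t:G_0(x^t)=G_j(y^t)\text{ or }G_0(y^t)=G_j(x^t)\}\bigr).
\end{align*}
Let $\Pi:=\overline\cB\times\overline\cB\times\overline\N$. For $\pi=(x,y,k)\in\Pi$, define $h_\pi:\Gamma\to\N$ by
\begin{equation}\label{defh}
h_\pi:=\min\bigl\{l_x,\ l_y,\ \max\{a_{x,k},b_{x,y}\}\bigr\}.
\end{equation}
For $s\in\Gamma_t$, the number $h_\pi(s)$ depends only on $x^t$, $y^t$ and $\min\{k,t\}$. Therefore $\pi\mapsto h_\pi(s)$ is locally constant on the compact metrizable space $\Pi$. We also note that
\begin{equation}\label{cutoff}
\lim_{|s|\to\infty}l_x(s)=\infty\ \text{ if }x\in\cB,\qquad\qquad l_x\le i\ \text{ if }x(i)=\infty.
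\end{equation}

\subsection{The case $\dd>\aleph_1$}

\begin{prop}\label{escape}
Assume that $\dd>\aleph_1$. Let $\nu$ be a finitely additive probability on the subsets of $\Gamma$ which vanishes on finite sets. Then there is $\pi\in\Pi$ such that
\[
\inf_{J\in\N}\nu\{s:h_\pi(s)\ge J\}>0.
\]
\end{prop}

\begin{proof}
Suppose that there is no such $\pi$. For $x,y\in\cB$, the sets $\{h_{(x,y,k)}\ge J\}$ and $\{\max\{a_{x,k},b_{x,y}\}\ge J\}$ differ by a finite set, by \eqref{cutoff}. Hence,
\begin{equation}\label{tight}
\lim_{J\to\infty}\nu\{a_{x,k}\ge J\}=\lim_{J\to\infty}\nu\{b_{x,y}\ge J\}=0,\qquad x,y\in\cB,\ k\in\N.
\end{equation}
For each $y\in\cB$, choose $f_y\in\cB$ such that $\nu\{a_{y,k}\ge f_y(k)\}\le2^{-k}$ for all $k\in\N$. For $x,y\in\cB$ and $j\in\N$, set
\[
H(x,y,j):=\bigcup_{t>j}\{(G_0,\ldots,G_{t-1})\in\Gamma_t:G_0(x^t)=G_j(y^t)\}.
\]
We claim that
\begin{equation}\label{null}
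x(k)>f_y(k)\text{ for infinitely many }k\quad\Longrightarrow\quad\nu(H(x,y,j))=0\text{ for all }j.
\end{equation}
Indeed, take such a $k$ with $k\ge j$. If $s\in H(x,y,j)$ and $t=|s|>\max\{k,x(k)\}$, then \eqref{major} gives
\[
a_{y,k}(s)\ge G_j(y^t)(k)=G_0(x^t)(k)\ge x^t(k)=x(k)>f_y(k).
\]
Thus $\nu(H(x,y,j))\le2^{-k}$, and the claim follows on letting $k\to\infty$.

Since $\dd>\aleph_1$, we can choose $x_\alpha\in\cB$ recursively for $\alpha\le\omega_1$ so that, whenever $\beta<\alpha$, we have $x_\alpha(k)>f_{x_\beta}(k)$ for infinitely many $k$. By \eqref{null},
\begin{equation}\label{null2}
\nu(H(x_\alpha,x_\beta,j))=0,\qquad\beta<\alpha\le\omega_1,\ j\in\N.
\end{equation}
Put $y:=x_{\omega_1}$ and fix $\alpha<\omega_1$. By \eqref{tight}, there is $J$ with $\nu\{b_{x_\alpha,y}<J\}>0$. Apart from finitely many points, the set $\{b_{x_\alpha,y}<J\}$ is contained in
\[
\bigcup_{j<J}\bigl(H(x_\alpha,y,j)\cup H(y,x_\alpha,j)\bigr).
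\]
The sets $H(y,x_\alpha,j)$ are null by \eqref{null2}, so $\nu(H(x_\alpha,y,j))>0$ for some $j$ depending on $\alpha$.

There are uncountably many $\alpha$. Hence there are $j\in\N$ and $\delta>0$ such that $\nu(H(x_\alpha,y,j))\ge\delta$ for infinitely many $\alpha<\omega_1$. On the other hand, for $\beta<\alpha$,
\[
H(x_\alpha,y,j)\cap H(x_\beta,y,j)\subseteq H(x_\alpha,x_\beta,0),
\]
and the last set is null by \eqref{null2}. This contradicts $\nu(\Gamma)=1$.
\end{proof}

\subsection{The case $\dd=\aleph_1$}
The unit ball of our lattice will be closed and convex, and so it will contain averages over $\Pi$. For this reason we need an ultrafilter which controls the functions $h_\pi$ with respect to every measure on $\Pi$.

\begin{prop}\label{ultra}
Assume that $\dd=\aleph_1$. There is a free ultrafilter $\cU$ on $\Gamma$ such that, for every Borel probability $\lambda$ on $\Pi$,
\[
\lim_{J\to\infty}\ \lim_{s\to\cU}\lambda\{\pi:h_\pi(s)\ge J\}=0.
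\]
\end{prop}

\begin{proof}
{\bf Step 1.} We define a rank function on $\cB$. Closing a dominating family under finite modifications, we obtain $(g_\alpha)_{\alpha<\omega_1}$ in $\cB$ such that every $x\in\cB$ satisfies $x\le g_\alpha$ for some $\alpha$. Let $r(x)$ be the least such $\alpha$. Each level set
\[
\{r=\alpha\}=\{x:x\le g_\alpha\}\setminus\bigcup_{\beta<\alpha}\{x:x\le g_\beta\}
\]
is Borel. A compact subset of $\cB$ is pointwise bounded, so $r$ takes only countably many values on it. Every finite Borel measure on $\cB$ is inner regular with respect to compact sets, and is therefore carried by countably many level sets of $r$.

For $\alpha<\omega_1$, fix a surjection $c_\alpha:\N\to\{\beta:\beta\le\alpha\}$ with $c_\alpha(0)=\alpha$, and write $g_{\alpha,j}:=g_{c_\alpha(j)}$.

{\bf Step 2.} We construct $\cU$. Let $I$ be the set of pairs $d=(t,\rho)$, where $t\ge1$ and $\rho:D_t\to\omega_1$ satisfies $u\le(g_{\rho(u)})^t$ for all $u\in D_t$. Such a pair determines an element $s(d)\in\Gamma_t$ by
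\[
G_j(u):=(g_{\rho(u),j})^t,\qquad u\in D_t,\ j<t.
\]
We say that $d$ \emph{recognizes} $x\in\cB$ if $\rho(x^t)=r(x)$. The set of such $x$ is Borel. For a finite Borel measure $\eta$ on $\cB$ and $n\ge1$, set
\[
I(\eta,n):=\bigl\{d=(t,\rho)\in I:t\ge n,\ \eta\{x:d\text{ does not recognize }x\}\le1/n\bigr\}.
\]

This set is nonempty. To see this, choose compact sets $C_1,\ldots,C_m$ in distinct level sets of $r$ such that $\eta(\cB\setminus\bigcup_iC_i)\le1/n$. For $i\ne i'$, the compact sets $\{(x,y)\in C_i\times C_{i'}:x^t=y^t\}$ decrease in $t$ and have empty intersection. So there is $t\ge n$ for which all of them are empty. We may then put $\rho(x^t):=r(x)$ for $x\in\bigcup_iC_i$. For each remaining $u\in D_t$, put $\rho(u):=r(x)$, where $x$ is $u$ extended by zeros. Then $(t,\rho)\in I(\eta,n)$.

Since $I(\eta+\eta',n+n')\subseteq I(\eta,n)\cap I(\eta',n')$, some ultrafilter on $I$ contains all the sets $I(\eta,n)$. Let $\cU$ be its image under $d\mapsto s(d)$. It is free, because $|s(d)|\ge n$ on $I(\eta,n)$.

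{\bf Step 3.} We define a bound $M(\pi)\in\N$ for every $\pi=(x,y,k)\in\Pi$. If $x\notin\cB$ or $y\notin\cB$, let $M(\pi)$ be the least $i$ with $\max\{x(i),y(i)\}=\infty$. In this case $h_\pi\le M(\pi)$ on all of $\Gamma$, by \eqref{cutoff}.

If $x,y\in\cB$, let $j(x,y)$ be the least $j$ such that $c_{r(y)}(j)=r(x)$ or $c_{r(x)}(j)=r(y)$. Set
\[
M(\pi):=j(x,y)+\max_{i,j\le k}g_{r(x),j}(i),
\]
where the maximum is replaced by $0$ if $k=\infty$. We claim that
\begin{equation}\label{bound}
h_\pi(s(d))\le M(\pi)\quad\text{whenever $d=(t,\rho)$ recognizes both $x$ and $y$}.
\end{equation}
For such $d$, we have $G_j(x^t)=(g_{r(x),j})^t$ and $G_j(y^t)=(g_{r(y),j})^t$ for all $j<t$. Hence $a_{x,k}(s(d))\le M(\pi)$. If $j(x,y)<t$, then one of the equalities in the definition of $b_{x,y}$ holds with $j=j(x,y)$. If $j(x,y)\ge t$, we use $b_{x,y}(s(d))\le t$. In both cases $b_{x,y}(s(d))\le j(x,y)$, which proves \eqref{bound}.

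{\bf Step 4.} Let $\lambda$ be a Borel probability on $\Pi$. Let $\eta$ be the restriction to $\cB$ of the sum of its first two marginals. On $\cB\times\cB\times\overline\N$, the function $M$ depends only on $(r(x),r(y),k)$. By Step~1, this triple takes only countably many values outside a $\lambda$-null set. Thus $M$ is $\lambda$-measurable. By Step~3,
\[
\lambda\{\pi:h_\pi(s(d))\ge J\}\le\lambda\{M\ge J\}+1/n,\qquad d\in I(\eta,n).
\]
Consequently, $\lim_{s\to\cU}\lambda\{\pi:h_\pi(s)\ge J\}\le\lambda\{M\ge J\}$. The right-hand side tends to $0$ as $J\to\infty$, since $M$ is finite everywhere.
\end{proof}

\section{The Grothendieck property of a sequence lattice and of its sums}\label{s4}

\subsection{Construction of the lattice}
Set
\[
\Sigma:=\{(n,s)\in\N\times\Gamma:n\le|s|\},\qquad A_N:=\{(n,s)\in\Sigma:n\le N\le|s|\},\quad N\in\N.
\]
The sets $A_N$ cover $\Sigma$, and $\chi_{A_N}\to0$ pointwise. We enumerate $\Sigma$ by increasing $|s|$, and lexicographically for each value of $|s|$.

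For $\pi\in\Pi$ and a sequence $(y_j)_{j\in\N}$ of nonnegative functions on $\Sigma$, define their \emph{gluing} by
\begin{equation}\label{glue}
\Delta(\pi,(y_j))(n,s):=\max_{0\le j\le h_\pi(s)}y_j(n,s).
\end{equation}
Since $h_\pi(s)$ is locally constant in $\pi$, the map $\Delta:\Pi\times([0,1]^\Sigma)^\N\to[0,1]^\Sigma$ is continuous.

For $C\subseteq[0,1]^\Sigma$, let $\operatorname{hull}(C)$ be the set of all $y\ge0$ such that $y\le z$ for some $z\in\overline{\operatorname{conv}}\,C$. This set is compact and convex. Define
\[
K_0:=\operatorname{hull}\bigl(\{0\}\cup\{\chi_{A_N}:N\in\N\}\bigr),\qquad K_{m+1}:=\operatorname{hull}\bigl(\Delta(\Pi\times K_m^\N)\bigr),
\]
and
\[
K:=\Bigl\{\sum_{m=0}^\infty2^{-m-1}z_m:z_m\in K_m\Bigr\}\subseteq[0,1]^\Sigma.
\]
The set $K$ is compact and convex. If $0\le y\le z\in K$, then $y\in K$, as one sees by multiplying each $z_m$ by $y/z$ (with $0/0=0$). Gluing constant sequences shows that $K_m\subseteq K_{m+1}$, and so $K_0\subseteq K$.

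The set
\begin{equation}\label{defX}
B_X:=\{y\in\C^\Sigma:|y|^2\in K\}
\end{equation}
is compact, absolutely convex and solid, and it contains every $\chi_{A_N}$. It is therefore the unit ball of a sequence lattice $X$ on $\Sigma$ whose predual has a $1$-unconditional basis. We have $\norm y_\infty\le\norm y_X$, and the convexity of $K$ means that $X$ is $2$-convex.

\begin{lemma}\label{lem:glue}
If $\pi\in\Pi$ and $0\le y_j\in B_X$ for all $j\in\N$, then $\norm{\Delta(\pi,(y_j))}_X\le\sqrt2$.
\end{lemma}

\begin{proof}
Write $y_j^2=\sum_m2^{-m-1}z_{j,m}$ with $z_{j,m}\in K_m$. Then
\[
\Delta(\pi,(y_j))^2=\Delta(\pi,(y_j^2))\le2\sum_{m=0}^\infty2^{-m-2}\Delta(\pi,(z_{j,m})_j).
\]
The right-hand side belongs to $2K$, because $\Delta(\pi,(z_{j,m})_j)\in K_{m+1}$ and $0\in K_0$.
\end{proof}

\subsection{A quotient map onto $c_0$}

\begin{prop}\label{quot}
Assume that $\dd=\aleph_1$, and let $\cU$ be given by Proposition~\ref{ultra}. Define a $*$-homomorphism $Q:\ell_\infty(\Sigma)\to\ell_\infty$ by
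\[
(Qy)_n:=\lim_{s\to\cU}y(n,s),\qquad n\in\N.
\]
Then $Q$ vanishes on $c_0(\Sigma)$, and $Q(X)=c_0$.
\end{prop}

\begin{proof}
For fixed $n$, the pair $(n,s)$ belongs to $\Sigma$ for all but finitely many $s$. Since $\cU$ is free, $Q$ is well defined and vanishes on $c_0(\Sigma)$.

We prove by induction that $Q(K_m)\subseteq c_0$. Let $y\in K_0$. By \eqref{bary} with $\Xi=\overline\N$, we have $y\le\sum_N\lambda_N\chi_{A_N}$, where $\lambda_N\ge0$ and $\sum_N\lambda_N\le1$. Thus $0\le(Qy)_n\le\sum_{N\ge n}\lambda_N\to0$.

Assume that $Q(K_m)\subseteq c_0$, and let $y\in K_{m+1}$. By \eqref{bary}, there is a Borel probability $\widetilde\lambda$ on $\Pi\times K_m^\N$ such that
\[
y\le\int\Delta(\pi,(y_j))\,d\widetilde\lambda(\pi,(y_j)).
\]
Let $\lambda$ be the marginal of $\widetilde\lambda$ on $\Pi$. The functions $z_j:=\int y_j\,d\widetilde\lambda$ belong to the compact convex set $K_m$. Fix $J\in\N$. At a point $(n,s)$, the integrand is at most $\sum_{j<J}y_j(n,s)$ if $h_\pi(s)<J$, and it is always at most $1$. Hence,
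\[
y(n,s)\le\sum_{j<J}z_j(n,s)+\lambda\{\pi:h_\pi(s)\ge J\}.
\]
The last term does not depend on $n$. By the induction hypothesis,
\[
\limsup_{n\to\infty}(Qy)_n\le\lim_{s\to\cU}\lambda\{\pi:h_\pi(s)\ge J\}.
\]
Letting $J\to\infty$ and using Proposition~\ref{ultra}, we obtain $Qy\in c_0$. This completes the induction.

The series defining the elements of $K$ converge uniformly, so $Q(K)\subseteq c_0$. Since $|Qy|^2=Q(|y|^2)$, it follows that $Q(X)\subseteq c_0$.

If $\xi\in c_0$ is supported in $\{0,\ldots,N\}$, then $y(n,s):=\xi_n\chi_{A_N}(n,s)$ satisfies $Qy=\xi$ and $\norm y_X\le\norm\xi_\infty$. Every element of $c_0$ is the sum of an absolutely convergent series of finitely supported vectors. Therefore $Q(X)=c_0$.
\end{proof}

\subsection{Positive weak$^*$ null sequences}

\begin{prop}\label{positive}
Assume that $\dd>\aleph_1$. Then every positive weak$^*$ null sequence in $\ell_\infty(X)^*$ is norm null. In particular, $\ell_\infty(X)$ is Grothendieck.
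\end{prop}

\begin{proof}
Regard $Y:=\ell_\infty(X)$ as a sequence lattice on $\N\times\Sigma$. Suppose that the first assertion fails. Then there are a positive weak$^*$ null sequence $(\phi_k)$ in $Y^*$, positive elements $y_k\in B_Y$ and $\delta>0$ such that $\phi_k(y_k)\ge\delta$ for all $k$.

For $H\subseteq\Gamma$, let $\widetilde\chi_H$ be the indicator of $\N\times\{(n,s)\in\Sigma:s\in H\}$. Fix a free ultrafilter $\cW$ on $\N$, and define finitely additive probabilities on $\Gamma$ by
\[
\nu_k(H):=\frac{\phi_k(y_k\widetilde\chi_H)}{\phi_k(y_k)},\qquad\nu(H):=\lim_{k\to\cW}\nu_k(H).
\]
If $H$ is finite, then $\widetilde\chi_H\in Y$. Since $0\le y_k\le1$, we get $\nu_k(H)\le\delta^{-1}\phi_k(\widetilde\chi_H)\to0$. Thus $\nu$ vanishes on finite sets.

By Proposition~\ref{escape}, there are $\pi\in\Pi$ and $\delta'>0$ such that $\nu\{h_\pi\ge j\}>\delta'$ for all $j$. Choose $k_0<k_1<\cdots$ with $\nu_{k_j}\{h_\pi\ge j\}>\delta'$, and define
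\[
y(i,\cdot):=\Delta\bigl(\pi,(y_{k_j}(i,\cdot))_j\bigr),\qquad i\in\N.
\]
By Lemma~\ref{lem:glue}, $y\in Y$. By \eqref{glue}, $y\ge y_{k_j}\widetilde\chi_{\{h_\pi\ge j\}}$ for every $j$. Hence $\phi_{k_j}(y)\ge\delta\delta'$ for all $j$, which is impossible for a weak$^*$ null sequence.

The second assertion follows from Proposition~\ref{stab}(4).
\end{proof}

\subsection{Sums over a Grothendieck lattice}
The next lemma needs no additional axioms. It reduces sums over a Grothendieck lattice to $\ell_\infty$-sums.

\begin{lemma}\label{sums}
Let $F$ be a Grothendieck sequence lattice on $\Omega$, and let $W_\omega$, $\omega\in\Omega$, be Banach spaces. If $\bigoplus^{\ell_\infty}_\omega W_\omega$ is Grothendieck, then so is $\bigoplus^F_\omega W_\omega$. The same implication holds for property (V). In particular, $F$ has property (V).
\end{lemma}

\begin{proof}
Set $Y:=\bigoplus^F_\omega W_\omega$ and $Y_\infty:=\bigoplus^{\ell_\infty}_\omega W_\omega$. For $0\le u\in F$, define
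\[
J_u:Y_\infty\to Y,\qquad J_u(z_\omega):=(u(\omega)z_\omega).
\]
Then $J_u(B_{Y_\infty})=\{z\in Y:|z|\le u\}$. We shall prove that an operator $T:Y\to V$ is weakly compact whenever all the operators $TJ_u$ are. Applying this to operators into $c_0$ and to unconditionally converging operators gives the two implications. The last assertion is the case $W_\omega=\C$.

{\bf Step 1.} Let $F_{\mathbb R}$ be the real part of $F$, which is a real Grothendieck space. Define
\[
q(u):=\sup\{\norm{Tz}_V:z\in Y,\ |z|\le|u|\},\qquad u\in F_{\mathbb R}.
\]
If $u,v\ge0$ and $|z|\le u+v$, then multiplication by $u/(u+v)$ and $v/(u+v)$ gives a decomposition
\begin{equation}\label{split}
z=z'+z'',\qquad|z'|\le u,\quad|z''|\le v.
\end{equation}
Thus $q$ is a seminorm, and $q(u)\le\norm T\norm u_F$. Let $\iota$ be the canonical map from $F_{\mathbb R}$ into the completion of $(F_{\mathbb R}/\ker q,q)$. We claim that $\iota$ is weakly compact.

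Let $0\le u_n\le u$ be disjoint, and choose $z_n$ with $|z_n|\le u_n$ and $\norm{Tz_n}\ge q(u_n)/2$. Then $z_n=J_uw_n$, where the $w_n\in B_{Y_\infty}$ have disjoint supports. The series $\sum_nw_n$ is weakly unconditionally Cauchy. A weakly compact operator is unconditionally converging, so $\sum_nTJ_uw_n$ converges, and $q(u_n)\to0$.

By Proposition~\ref{factor}, $\iota$ factors through an operator $A:F_{\mathbb R}\to G$, where $G$ is a Banach lattice with order continuous norm. Every sequence in $G$ lies in a closed principal ideal. By order continuity, such an ideal is complemented and is generated by a weakly compact order interval. By Proposition~\ref{stab}(2), the composition of $A$ with the projection onto such an ideal is weakly compact. So $A$ maps bounded sequences to relatively weakly compact ones, and the claim follows.

{\bf Step 2.} Let $(z_n)$ be a sequence in $B_Y$. By Step~1 and Mazur's theorem, there are finite convex combinations $v_m=\sum_{n\ge m}\gamma_{m,n}|z_n|$ which form a Cauchy sequence for $q$. Put $\widetilde z_m:=\sum_{n\ge m}\gamma_{m,n}z_n$.

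Given $\delta>0$, choose $m_0$ such that $q(v_m-v_{m_0})\le\delta$ for $m\ge m_0$. Since $|\widetilde z_m|\le v_m\le v_{m_0}+|v_m-v_{m_0}|$, it follows from \eqref{split} that
\[
T\widetilde z_m\in TJ_{v_{m_0}}(B_{Y_\infty})+\delta B_V,\qquad m\ge m_0.
\]
By Proposition~\ref{wc}(1), the set $\{T\widetilde z_m:m\in\N\}$ is relatively weakly compact, so $(T\widetilde z_m)$ has a weakly convergent subsequence. By Proposition~\ref{wc}(2), $T(B_Y)$ is relatively weakly compact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
We first note that there are bounded surjections
\begin{equation}\label{chain}
\ell_\infty(R)\longrightarrow\bigoplus^{\ell_\infty}_nX_n\longrightarrow X,\qquad\qquad\ell_\infty(R)\longrightarrow R_\cW\longrightarrow X.
\end{equation}
The first map sends $(r_n)$ to $(y_n)$, where $y_n\in X_n$ is the $n$th component of $r_n\in R$. The second sends $(y_n)$ to its pointwise limit along $\cW$. It is contractive because $B_X$ is compact, and it maps the sequence of truncations of $y\in X$ to $y$. The composition of these two maps vanishes whenever $\lim_\cW\norm{r_n}_R=0$, so it factors through $R_\cW$.

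(A) By \eqref{chain} and Proposition~\ref{stab}(1), it suffices to consider $\ell_\infty(R)$. By Proposition~\ref{positive} and Lemma~\ref{sums}, $\ell_\infty(X)$ is Grothendieck and has property (V). Put $W_{i,n}:=X_n$ for $(i,n)\in\N^2$. The $\ell_\infty$-sum of these spaces is isometric to a complemented subspace of $\ell_\infty(X)$, so it has both properties. The lattice $F:=\ell_\infty(\ell_2)$ is Grothendieck by Proposition~\ref{stab}(5), and $\ell_\infty(R)=\bigoplus^F_{i,n}W_{i,n}$. Now apply Lemma~\ref{sums}.

(B) By Proposition~\ref{quot}, $c_0$ is a quotient of $X$, so $X$ is not Grothendieck. Being a dual space, $X$ fails property (V) by Proposition~\ref{stab}(3). The other three cases follow from \eqref{chain}.
\end{proof}

\section{The Grothendieck property of a symmetric space between $L_p$ and weak $L_p$}\label{s5}

Throughout this section, $1<p<\infty$ and $1/p+1/p'=1$.

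\subsection{Construction of the space}
If $\sigma$ is the $i$th element of $\Sigma$, put $m_\sigma:=2^i$. For $\varepsilon\in\{-1,1\}$, $j\in\Z$ and $y\in X$, let $I_{\varepsilon,j}y\in\ell_\infty(\Z)$ take the value $y(\sigma)$ at the point $\varepsilon m_\sigma+j$ for each $\sigma\in\Sigma$, and the value $0$ elsewhere. Put $w_j:=(1+|j|)^{-2}$, and define
\begin{gather}
\Lambda:\ell_p(\Z)\oplus_\infty\ell_\infty(\{-1,1\}\times\Z;X)\longrightarrow\ell_\infty(\Z),\notag\\
\Lambda(b,(y_{\varepsilon,j})):=b+\sum_{\varepsilon,j}w_jI_{\varepsilon,j}y_{\varepsilon,j}.\label{defLambda}
\end{gather}
The series converges in $\ell_\infty(\Z)$, uniformly on the unit ball of the domain. Let $L$ be the range of $\Lambda$, with the quotient norm.

\begin{lemma}\label{lem:L}
The space $L$ is a sequence lattice on $\Z$ with pointwise compact unit ball, and $\ell_p(\Z)\subseteq L\subseteq\ell_\infty(\Z)$. For every $\theta>0$, convolution with $(2^{-\theta|i|})_{i\in\Z}$ is bounded on $L$. If $\dd>\aleph_1$, then $L$ is Grothendieck.
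\end{lemma}

\begin{proof}
The unit ball of the domain of $\Lambda$ is pointwise compact, and $\Lambda$ is pointwise continuous on it. Its image is therefore compact and equal to $B_L$. Multiplying \eqref{defLambda} by a function of modulus at most $1$ amounts to multiplying $b$ and each $y_{\varepsilon,j}$ by such a function. Hence $B_L$ is solid. The inclusions are clear.

The shift by $i\in\Z$ maps $I_{\varepsilon,j}y$ to $I_{\varepsilon,j+i}y$, and $w_j\le(1+|i|)^2w_{j+i}$. So this shift has norm at most $(1+|i|)^2$ on $L$, which gives the assertion on convolutions. The last assertion follows from Propositions~\ref{positive} and~\ref{stab}(1).
\end{proof}

For a function or an operator $x$ in $L_1+L_\infty$, set
\[
\kappa_k(x):=2^{-k/p'}\int_0^{2^k}\mu(s;x)\,ds,\qquad\kappa(x):=(\kappa_k(x))_{k\in\Z}.
\]
Define
\begin{equation}\label{defE}
E:=\{f\in(L_1+L_\infty)(0,\infty):\kappa(f)\in L\},\qquad\norm f_E:=\norm{\kappa(f)}_L.
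\end{equation}

\begin{lemma}\label{lem:E}
The space $E$ is a fully symmetric function space with the Fatou property, and $L_p\subseteq E\subseteq L_{p,\infty}$. For every $(\cM,\tau)$, the space $E(\cM,\tau)$ is a dual Banach space.
\end{lemma}

\begin{proof}
Each $\kappa_k$ is a fully symmetric norm and $L$ is a lattice, so $\norm\cdot_E$ is a fully symmetric norm. If $0\le f_n\uparrow f$, then $\kappa_k(f_n)\uparrow\kappa_k(f)$ for each $k$. Since $B_L$ is pointwise closed, $E$ has the Fatou property, and hence it is complete.

By Hardy's inequality,
\[
\sum_k\kappa_k(f)^p\le2\int_0^\infty\Bigl(\frac1t\int_0^t\mu(s;f)\,ds\Bigr)^pdt\le2(p')^p\norm f_p^p,
\]
so $L_p\subseteq E$. Since $L\subseteq\ell_\infty(\Z)$ and
\begin{equation}\label{mukappa}
\mu(2^k;x)\le2^{-k/p}\kappa_k(x),
\end{equation}
there is a constant $C$ with $\mu(t;f)\le Ct^{-1/p}\norm f_E$ for all $t>0$. Thus $E\subseteq L_{p,\infty}$.

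Let $1<p_0<p<p_1<\infty$. The last estimate shows that the unit ball of $E(\cM,\tau)$ is bounded in the reflexive space $(L_{p_0}+L_{p_1})(\cM,\tau)$. It is convex, and it is closed there because each $\kappa_k$ is continuous and $B_L$ is pointwise closed. So it is weakly compact in that space. By the Dixmier--Ng theorem \cite{Ng}, a normed space whose unit ball is compact in a Hausdorff locally convex topology is a dual space.
\end{proof}

\subsection{A quotient representation}
Fix $0<\theta<\min\{1/p,1/p'\}$, and define $p_0,p_1$ by $1/p_0=1/p+\theta$ and $1/p_1=1/p-\theta$. For $k\in\Z$, let $W_k$ be the space $L_{p_0}(\cM,\tau)\cap L_{p_1}(\cM,\tau)$ with the norm
\[
\norm x_{W_k}:=\Bigl(\sum_{r\in\{p_0,p_1\}}\bigl(2^{k(1/p-1/r)}\norm x_r\bigr)^2\Bigr)^{1/2}.
\]
Each $W_k$ embeds isometrically into the uniformly convex space $L_{p_0}(\cM,\tau)\oplus_2L_{p_1}(\cM,\tau)$. The following lemma is a form of the equivalence between the $J$- and $K$-methods of interpolation \cite[Section~3.3]{BL}.

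\begin{lemma}\label{lem:J}
The map $(x_k)\mapsto\sum_kx_k$ is a bounded surjection from $\bigoplus^L_{k\in\Z}W_k$ onto $E(\cM,\tau)$. The series converges absolutely in $(L_1+L_\infty)(\cM,\tau)$.
\end{lemma}

\begin{proof}
For $x\in W_k$, $l\in\Z$ and $r\in\{p_0,p_1\}$, H\"older's inequality gives
\[
\kappa_l(x)\le2^{l(1/p-1/r)}\norm x_r\le2^{(l-k)(1/p-1/r)}\norm x_{W_k}.
\]
Hence $\kappa_l(x)\le2^{-\theta|l-k|}\norm x_{W_k}$. Let $(x_k)\in\bigoplus^L_kW_k$. Taking $l=0$ and using $L\subseteq\ell_\infty(\Z)$, we see that $\sum_kx_k$ converges absolutely in $L_1+L_\infty$. Moreover,
\[
\kappa_l\Bigl(\sum_kx_k\Bigr)\le\sum_k2^{-\theta|l-k|}\norm{x_k}_{W_k},\qquad l\in\Z.
\]
By Lemma~\ref{lem:L}, the map is bounded.

Conversely, let $x\in E(\cM,\tau)$. Define
\[
e_k:=e^{|x|}\bigl(\mu(2^{k+1};x),\,\mu(2^k;x)\bigr],\qquad x_k:=xe_k,\qquad k\in\Z.
\]
Then $\tau(e_k)\le2^{k+1}$ and $\norm{x_k}_\infty\le\mu(2^k;x)$. By \eqref{mukappa}, $\norm{x_k}_r\le2^{(k+1)/r}2^{-k/p}\kappa_k(x)$. Therefore $\norm{x_k}_{W_k}\le3\kappa_k(x)$, and $(x_k)\in\bigoplus^L_kW_k$.

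Since $\mu(t;x)\to0$ as $t\to\infty$, the disjoint intervals defining the $e_k$ cover $(0,\mu(0_+;x))$. They also cover the point $\mu(0_+;x)$ if it is an eigenvalue of $|x|$, because $\mu(x)$ is then constant near $0$ (we may assume that $x\neq0$). Thus $\sum_ke_k$ is the support projection of $|x|$. The operator $x-\sum_kx_k$ vanishes when multiplied on the right by any $e_k$ or by $\mathbf1-\sum_ke_k$. Hence $x=\sum_kx_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The assertions preceding (A) are contained in Lemma~\ref{lem:E}.

(A) Assume that $\dd>\aleph_1$. By Lemma~\ref{lem:L}, the lattice $L$ is Grothendieck. By Proposition~\ref{stab}(5), $\bigoplus^{\ell_\infty}_kW_k$ is Grothendieck and has property (V). By Lemma~\ref{sums}, the same is true of $\bigoplus^L_kW_k$. By Lemma~\ref{lem:J}, $E(\cM,\tau)$ is a quotient of this space.

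(B) Assume that $\dd=\aleph_1$, and let $Q$ be as in Proposition~\ref{quot}.

{\bf Step 1.} We choose a sign $\varepsilon$, a cofinite set $\Sigma'\subseteq\Sigma$ and mutually orthogonal projections $e_\sigma\in\cM$, $\sigma\in\Sigma'$, such that
\begin{equation}\label{proj}
2^{k_\sigma}\le\tau(e_\sigma)\le2^{k_\sigma+1},\qquad\text{where }k_\sigma:=\varepsilon m_\sigma.
\end{equation}
If $\cM$ is non-atomic, take $\varepsilon=-1$ and choose $\Sigma'$ with $\sum_{\sigma\in\Sigma'}2^{-m_\sigma}<\tau(\mathbf1)$. Then there are mutually orthogonal projections with traces $2^{-m_\sigma}$. If $\cM$ contains infinitely many mutually orthogonal projections of trace $c\in(0,\infty)$, take $\varepsilon=1$ and $\Sigma':=\{\sigma:2^{m_\sigma}\ge c\}$. Then suitable disjoint finite sums of these projections satisfy \eqref{proj}.

Define $P:E(\cM,\tau)\to\ell_\infty(\Sigma)$ by
\[
(Px)(\sigma):=2^{-k_\sigma/p'}\tau(xe_\sigma)\ \text{ for }\sigma\in\Sigma',\qquad(Px)(\sigma):=0\ \text{ otherwise}.
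\]
By \eqref{trace} and \eqref{proj},
\begin{equation}\label{Pbound}
|(Px)(\sigma)|\le2\kappa_{k_\sigma}(x),\qquad\sigma\in\Sigma.
\end{equation}
In particular, $P$ is bounded.

{\bf Step 2.} We show that $QP$ takes its values in $c_0$. For $a\in\ell_\infty(\Z)$, define $\widehat a\in\ell_\infty(\Sigma)$ by $\widehat a(\sigma):=a(k_\sigma)$. Let $a=\Lambda(b,(y_{\varepsilon',j}))\in L$. Clearly $\widehat b\in c_0(\Sigma)$.

The $m_\sigma$ are distinct powers of $2$. So, for $(\varepsilon',j)\ne(\varepsilon,0)$, the equation $\varepsilon m_\sigma=\varepsilon'm_{\sigma'}+j$ has only finitely many solutions $(\sigma,\sigma')$. The corresponding term of \eqref{defLambda} therefore contributes a finitely supported function to $\widehat a$. The term with index $(\varepsilon,0)$ contributes $y_{\varepsilon,0}$. Since the series converges uniformly,
\[
\widehat a-y_{\varepsilon,0}\in c_0(\Sigma).
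\]
By Proposition~\ref{quot}, $Q\widehat a=Qy_{\varepsilon,0}\in c_0$. Taking $a=\kappa(x)$ and using \eqref{Pbound}, we get $|QPx|=Q|Px|\le2Q\widehat a$. Hence $QPx\in c_0$.

{\bf Step 3.} We show that $QP$ maps onto $c_0$. Let $y\in X$. Put
\[
x_{k_\sigma}:=y(\sigma)\,2^{k_\sigma/p'}\,\tau(e_\sigma)^{-1}e_\sigma,\qquad\sigma\in\Sigma',
\]
and $x_k:=0$ for all other $k$. By \eqref{proj},
\[
\norm{x_{k_\sigma}}_r=|y(\sigma)|\,2^{k_\sigma/p'}\tau(e_\sigma)^{1/r-1}\le|y(\sigma)|\,2^{k_\sigma(1/r-1/p)},\qquad r\in\{p_0,p_1\}.
\]
Thus $(\norm{x_k}_{W_k})_k\le\sqrt2\,I_{\varepsilon,0}|y|\in L$. By Lemma~\ref{lem:J}, $x:=\sum_kx_k$ belongs to $E(\cM,\tau)$. Since the $e_\sigma$ are mutually orthogonal, $Px=y$ on $\Sigma'$, and so $QPx=Qy$. As $Q(X)=c_0$, the operator $QP$ is onto.

Hence $E(\cM,\tau)$ is not Grothendieck. By Lemma~\ref{lem:E} and Proposition~\ref{stab}(3), it fails property (V).
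\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nocriterion}]
Suppose that ZFC proves the equivalence of one of the three properties with a formula $\Theta$ of second-order arithmetic. Start with a model of ZFC in which $\dd>\aleph_1$. In this model, let $c$ be a code of $E$ (with $p=2$), of the predual of $X$, or of $R$, in cases (a), (b) and (c), respectively. By part (A) of Theorems~\ref{thm:sym} and~\ref{thm:sums}, $\Theta(c)$ holds.

Now collapse $2^{\aleph_0}$ to $\aleph_1$ using countable conditions. This forcing adds no reals and makes CH true \cite[Chapter~VII]{Kun}. Since the reals are unchanged, $\Theta(c)$ holds in the extension. For the same reason, the definitions of $\Pi$, $K_m$, $K$, $B_X$ and $B_L$ produce the same sets in the extension. Thus $c$ is still a code of the space given by the same definition. But $\dd=\aleph_1$ in the extension, so part (B) of the two theorems shows that $\Theta(c)$ fails there. This is a contradiction.
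\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, 2006.

\bibitem{AMPS} A. Avil\'es, G. Mart\'inez-Cervantes, A. Poveda and L. S\'aenz, \emph{A Banach space with $L$-orthogonal sequences but without $L$-orthogonal elements}, arXiv:2501.06537.

\bibitem{AMR} A. Avil\'es, G. Mart\'inez-Cervantes and A. Rueda Zoca, \emph{$L$-orthogonal elements and $L$-orthogonal sequences}, arXiv:2104.05535.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Br06} C. Brech, \emph{On the density of Banach spaces $C(K)$ with the Grothendieck property}, Proc. Amer. Math. Soc. 134 (2006), 3653--3663.

\bibitem{Day} M. M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. 47 (1941), 504--507.

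\bibitem{D73} J. Diestel, \emph{Grothendieck spaces and vector measures}, in: Vector and Operator Valued Measures and Applications, Academic Press, 1973, 97--108.

\bibitem{DRS} J. Diestel, W. M. Ruess and W. Schachermayer, \emph{Weak compactness in $L^1(\mu,X)$}, Proc. Amer. Math. Soc. 118 (1993), 447--453.

\bibitem{DPS} P. G. Dodds, B. de Pagter and F. A. Sukochev, \emph{Noncommutative Integration and Operator Theory}, Birkh\"auser, 2023.

\bibitem{FGJ} T. Figiel, N. Ghoussoub and W. B. Johnson, \emph{On the structure of non-weakly compact operators on Banach lattices}, Math. Ann. 257 (1981), 317--334.

\bibitem{GHX} Y. Gao, J. Huang and R. Xu, \emph{The Grothendieck property of noncommutative Marcinkiewicz spaces}, arXiv:2611.13773.

\bibitem{GJ} N. Ghoussoub and W. B. Johnson, \emph{Factoring operators through Banach lattices not containing $C(0,1)$}, Math. Z. 194 (1987), 153--171.

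\bibitem{GK} M. Gonz\'alez and T. Kania, \emph{Grothendieck spaces: the landscape and perspectives}, Jpn. J. Math. 16 (2021), 247--313.

\bibitem{G53} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{HLO} R. Haydon, M. Levy and E. Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. 100 (1987), 94--98.

\bibitem{J72} W. B. Johnson, \emph{A complementary universal conjugate Banach space and its relation to the approximation problem}, Israel J. Math. 13 (1972), 301--310.

\bibitem{K99} O. V. Kucher, \emph{The Grothendieck property in the space $\ell_\infty(E)$ and the weak Banach--Saks property in $c_0(E)$}, J. Math. Sci. 96 (1999), 2828--2833.

\bibitem{Ku80} B. K\"uhn, \emph{Schwache Konvergenz in Banachverb\"anden}, Arch. Math. 35 (1980), 554--558.

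\bibitem{Kun} K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Le88} D. H. Leung, \emph{Weak$^*$ convergence in higher duals of Orlicz spaces}, Proc. Amer. Math. Soc. 103 (1988), 797--800.

\bibitem{LLWZ} H. Li, S. Luo, L. Wu and D. Zhou, \emph{Uniformly convex stalks and Kucher's $\ell_\infty(E)$ problem}, arXiv:2610.11180.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{L10} H. P. Lotz, \emph{Weak$^*$ convergence in the dual of weak $L^p$}, Israel J. Math. 176 (2010), 209--220.

\bibitem{M91} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.

\bibitem{Ng} K.-F. Ng, \emph{On a theorem of Dixmier}, Math. Scand. 29 (1971), 279--280.

\bibitem{PS20} B. de Pagter and F. A. Sukochev, \emph{The Grothendieck property in Marcinkiewicz spaces}, Indag. Math. 31 (2020), 791--808.

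\bibitem{P94} H. Pfitzner, \emph{Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. 298 (1994), 349--371.

\bibitem{T80} M. Talagrand, \emph{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.

\end{thebibliography}

\end{document}
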